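\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fe}{f^{\eps}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\rin}{\rho_{\mathrm{in}}}
\newcommand{\li}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}
\begin{center}
\textbf{SHARP PATHWISE DIFFUSION LIMIT FOR THE STOCHASTIC RADIATIVE TRANSFER EQUATION WITH BOUNDED DATA AND NON-MONOTONE OPACITY}
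\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

\begin{abstract}
\footnotesize We prove that the solution of a non-linear radiative transfer equation with multiplicative Wiener noise converges at the optimal rate $\eps$ to the solution of the stochastic Rosseland equation. The initial datum is only bounded and non-negative, and the opacity is any Lipschitz function lying between two positive constants. The estimates hold almost surely, in $L^2$, with a constant that has moments of all orders. The proof rests on a renormalized formula for the flux, a Hardy inequality for the entropy dissipation and a duality argument.
\end{abstract}

\normalsize

\section{Introduction}

\noindent We study the limit $\eps\to0$ in the problem
\begin{equation}\label{rt}
\begin{aligned}
&\dd\fe+\frac1\eps\,a(v)\cdot\nabla_x\fe\,\dd t=\frac1{\eps^2}\,\sigma(\li{\fe})L(\fe)\,\dd t+\fe\circ Q\dd W_t,\\
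&\fe(0)=\fin,\qquad t\in[0,T],\ x\in\T^N,\ v\in V.
\end{aligned}
\end{equation}
Here $(V,\mu)$ is a probability space of velocities, $\li f=\int_Vf\,\dd\mu$ and $L(f)=\li f-f$. The noise is built from a cylindrical Wiener process $W$ on $L^2(\T^N)$ and a smoothing operator $Q$. \medskip

\noindent Without noise, \eqref{rt} models photons with mean free path $\eps$ in a medium of opacity $\sigma$. The Rosseland approximation replaces $\fe$ by the solution of a non-linear diffusion equation, which in the presence of noise reads
\begin{equation}\label{ross}
\dd\rho-\dv_x\big(\sigma(\rho)^{-1}K\nabla_x\rho\big)\,\dd t=\rho\circ Q\dd W_t,\qquad \rho(0)=\rin:=\li{\fin},
\end{equation}
with $K:=\li{a\otimes a}$. \medskip

\noindent The deterministic results are of two kinds. Compactness methods accept rough data and non-monotone opacities but give no rate; see Bardos, Golse, Perthame and Sentis \cite{BGPS}, and \cite{GS} for Carleman models. Quantitative methods compare $\fe$ with a regular solution of the limit equation. Bardos, Golse and Perthame \cite{BGP} use a Hilbert expansion and accretivity. Relative entropies are used for related models in \cite{GHM,AZ,EMY}, and both approaches appear in the recent work \cite{BDM}. The closest of these papers is that of Evans, Morris and Yolda\c{s} \cite{EMY}, on $\sigma(z)=z^\alpha$ with Gaussian velocities. For data between two Maxwellians and within $\eps'$ of a $C^2$ local equilibrium, they bound the error by $C(\eps+\eps')^\gamma$ for some $\gamma>0$, uniformly in time. \medskip

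\noindent For a Markovian perturbation that depends on $\eps$, convergence in law, without a rate, is proved in \cite{DV} when $\sigma$ is constant and in \cite{DDV2} when it is Lipschitz. For \eqref{rt} itself, the best result we know is the theorem of Debussche, De Moor and Vovelle \cite{DDV}:
\begin{equation}\label{old}
\sup_{t\in[0,T]}\E\|\fe(t)-\rho(t)\|_{L^1_{x,v}}\le C\eps .
\end{equation}
They assume that $\fin$ is smooth and independent of $v$, that $\sigma$ is $C^3_b$ and non-increasing with $z\sigma(z)$ non-decreasing, and that $a$ satisfies the non-degeneracy condition of averaging lemmas. Their proof is a third order Hilbert expansion whose remainder is controlled by accretivity in $L^1$. \medskip

\noindent We show that the rate $\eps$ requires none of these assumptions. For every bounded $\fin\ge0$ and every Lipschitz $\sigma$ between two positive constants, almost surely,
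$$
\|\fe-\rho\|_{L^2(0,T;L^2_{x,v})}+\sup_{0<t\le T}\sqrt t\,\|\fe(t)-\rho(t)\|_{L^2_{x,v}}\le\Lambda\eps\qquad\text{for all }\eps\in(0,1],
$$
where $\Lambda$ has moments of all orders. Both the rate and the weight $\sqrt t$ are optimal. For the data of \cite{DDV} the weight can be dropped, which gives a stronger form of \eqref{old}. To our knowledge, the estimate for bounded data is new even when $Q=0$. \medskip

\noindent For such data the Hilbert correctors are singular at $t=0$, so we do not start from an expansion. We renormalize the kinetic equation by a primitive of $1/\sigma$. This shows that $\li{\fe}$ solves \eqref{ross} up to an error whose worst part is $\eps$ times the entropy dissipation. The dissipation is bounded only in $L^1$. The main new point is that it obeys a Hardy inequality uniformly in $\eps$ (Proposition \ref{hardy}), which lets us test the error against the solution of a dual parabolic problem. \medskip

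\noindent The other tools are known. The noise is removed by the exponential change of unknown (see \cite{BR}), and moments of the constants come from a partition of time as in \cite{CLL}. We use the iteration of Moser and Alikakos \cite{Ali}, duality with measurable coefficients as in \cite{PS}, and a moment computation from hypocoercivity \cite{DMS}. The last step is a relative energy estimate with a first order corrector, in the spirit of \cite{LT}. \medskip

\noindent Section \ref{sec2} contains the hypotheses and the main result, Theorem \ref{main}. Section \ref{sec3} explains the argument formally, and Section \ref{sec4} gives the proof. Two lemmas are proved in the appendices.

\section{Preliminaries and main result}\label{sec2}

\subsection{Notations and hypotheses}

\noindent We fix $T>0$, set $T':=T+1$, and take $\T^N=\R^N/\Z^N$ and $\eps\in(0,1]$. The map $a:V\to\R^N$ is measurable and satisfies
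\begin{equation}\label{hypa}
a\in L^\infty(V),\qquad \li a=0,\qquad K=\li{a\otimes a}\ \text{ is positive definite.}
\end{equation}
Finite sets of velocities are allowed. On the opacity $\sigma:\R\to\R$ we assume:
\begin{enumerate}
\item[(H1)] $0<\sigma_*\le\sigma\le\sigma^*<\infty$;
\item[(H2)] $\sigma$ is Lipschitz continuous.
\end{enumerate}
We put $\Phi(z):=\int_0^z\sigma(s)^{-1}\dd s$ and $\Delta_K:=\dv(K\nabla\cdot)$. The symbols $\nabla$ and $\dv$ refer to $x$. Constants $C,c>0$ depend only on $N$, $T$, $\|a\|_\infty$, $K$, $\sigma_*$, $\sigma^*$ and the Lipschitz constant of $\sigma$. \medskip

\noindent We write $\|\cdot\|_p$ for the norm of $L^p_{x,v}=L^p(\T^N\times V)$ and $\|\cdot\|:=\|\cdot\|_2$. For a time interval $I$ we set $\|z\|_I^2:=\int_I\|z(t)\|^2\dd t$. The space $H^s=H^s(\T^N)$ is normed with the weight $\langle k\rangle^s=(1+|k|^2)^{s/2}$, $k\in2\pi\Z^N$. Let $\Pi$ be the projection on the Fourier modes with $\langle k\rangle\le1/\eps$, and let
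$$
\|z\|_{1,\eps}^2:=\|\Pi z\|_{H^1}^2+\eps^{-2}\|(1-\Pi)z\|^2=\sum_k\min(\langle k\rangle,\eps^{-1})^2|\hat z_k|^2\le\|z\|_{H^1}^2 .
$$
We shall use the elementary bounds
\begin{equation}\label{bern}
\eps\|\Pi z\|_{H^{s+1}}\le\|\Pi z\|_{H^s},\qquad\|\Pi z\|_\infty\le C\eps^{-N/2}\|z\|,\qquad\|(1-\Pi)z\|_{H^{-1}}\le\eps\|z\|.
\end{equation}

\subsection{The random noise}\label{sec:noise}

\noindent Let $W=\sum_k\beta_ke_k$, where $(e_k)$ is an orthonormal basis of $L^2(\T^N)$ and the $\beta_k$ are independent Brownian motions. We assume
\begin{equation}\label{hypQ}
\sum_k\|Qe_k\|^2_{W^{3,\infty}}<\infty
\end{equation}
(\cite{DDV} requires $W^{4,\infty}$). Then $w(t):=\sum_k\beta_k(t)Qe_k$ is a Wiener process in the $2$-smooth space $W^{3,r}$ for every finite $r\ge2$, and hence in $C^2=C^2(\T^N)$. \medskip

\noindent To any continuous path $w:\R_+\to C^2$ with $w(0)=0$ we attach
$$
\xi(t):=\sup_{s\in[t,t+\eps^2]}\|w(s)-w(t)\|_{C^2},\qquad\omega_\eps:=\|\xi\|_{L^2(0,T')},
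$$
and the times
$$
\tau_0:=0,\qquad\tau_{i+1}:=\inf\{t>\tau_i:\|w(t)-w(\tau_i)\|_{C^2}\ge1\}.
$$
Let $n:=\min\{i:\tau_i\ge T'\}$, so that $\|w\|_{C^2}\le n$ on $[0,T']$. The following lemma, proved in Appendix A, is the only probabilistic estimate we need.

\begin{lemma}\label{noise}
For the Wiener process $w$, the random variable
$$
\Theta:=2^n+\sup_{0<\eps\le1}\frac{\omega_\eps}{\eps}+\sup_{0\le s<t\le T'}\frac{\|w(t)-w(s)\|_{C^2}}{|t-s|^{1/4}}
$$
has finite moments of all orders.
\end{lemma}

\noindent Set $\fe=e^wu$ and $\rho=e^wm$. Then \eqref{rt} and \eqref{ross} become
\begin{gather}
\eps\partial_tu+a\cdot\nabla u+u\,a\cdot\nabla w=-\sigma(e^w\li u)\,h,\qquad h:=\frac{u-\li u}{\eps},\label{K}\\
\partial_tm=e^{-w}\Delta_K\Phi(e^wm)=\dv(Kb)+Kb\cdot\nabla w,\qquad b:=\frac{\nabla m+m\nabla w}{\sigma(e^wm)},\label{L}
\end{gather}
with $u(0)=\fin$ and $m(0)=\rin$. The equivalence with the It\^o formulations is standard. With $G:=\frac12\sum_k(Qe_k)^2$ we have $f\circ\dd w=f\dd w+Gf\dd t$ and $\dd e^{-w}=e^{-w}(G\dd t-\dd w)$. One mollifies in $x$, applies It\^o's product rule and removes the mollifier; the terms in $G$ cancel against the cross variation. We therefore define $\fe$ and $\rho$ path by path through \eqref{K} and \eqref{L}. By the uniqueness proved below, they are the solutions of \cite{DDV} under the hypotheses of that paper.

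\subsection{Properties of the relaxation operator}

\noindent Let $u\ge0$ be bounded, let $h$ be as in \eqref{K}, and put $X:=\max(u,\li u)$. Since $\li h=0$ and $\li a=0$, every continuous function $\eta$ satisfies
\begin{equation}\label{center}
\begin{gathered}
\li{\eta(u)h}=\li{(\eta(u)-\eta(\li u))h},\qquad\li{a\,\eta(u)}=\li{a\,(\eta(u)-\eta(\li u))},\\
\|\eta(u)-\li{\eta(u)}\|_{L^2_v}\le\|\eta(u)-\eta(\li u)\|_{L^2_v}.
\end{gathered}
\end{equation}
For $s\ge1$ we also have
\begin{equation}\label{power}
\eps X^{s-1}|h|\le|u^s-\li u^{\,s}|\le s\,\eps X^{s-1}|h|.
\end{equation}
These facts take the place of accretivity.

\subsection{Main result}

\begin{theorem}\label{main}
Assume \eqref{hypa}, \emph{(H1)}, \emph{(H2)} and \eqref{hypQ}, and let $B>0$. There is a random variable $\Lambda$, with $\E\Lambda^p<\infty$ for all $p<\infty$, such that almost surely the following hold for all $\eps\in(0,1]$ and all measurable $\fin$ with $0\le\fin\le B$.
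\begin{enumerate}
\item[(i)] $\displaystyle\|\fe-\rho\|_{L^2(0,T;L^2_{x,v})}+\sup_{t\in[0,T]}\|\li{\fe}(t)-\rho(t)\|_{H^{-1}}\le\Lambda\eps$.
\item[(ii)] $\|\fe(t)-\rho(t)\|_{L^2_{x,v}}\le\Lambda\eps/\sqrt t$ for all $t\in(0,T]$.
\item[(iii)] If $\|\rin\|_{W^{2,\infty}}\le B$, then
$\displaystyle\sup_{t\in[0,T]}\|\fe(t)-\rho(t)\|_{L^2_{x,v}}\le\Lambda\big(\eps+\|\fin-\rin\|_{L^2_{x,v}}\big)$.
\end{enumerate}
Moreover, almost surely, for every such $\fin$ and every interval $I\subset[0,T]$,
\begin{equation}\label{lower}
\liminf_{\eps\to0}\ \eps^{-1}\|\fe-\rho\|_I\ge\|a\cdot\nabla\Phi(\rho)\|_I .
\end{equation}
\end{theorem}

\noindent When $\fin=\rin\in W^{2,\infty}$, part (iii) gives
$$
\E\Big(\sup_{0<\eps\le1}\ \sup_{t\in[0,T]}\eps^{-1}\|\fe(t)-\rho(t)\|_{L^2_{x,v}}\Big)^p<\infty\qquad\text{for all }p<\infty,
$$
which contains \eqref{old}. For $I=[0,T]$, the right-hand side of \eqref{lower} is positive whenever $\rin$ is not constant, so the rate cannot be improved. \medskip

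\noindent If $Q=0$, the solutions stay between $\inf\fin$ and $\sup\fin$, and $\sigma$ may be modified outside this range. For data bounded away from zero, the theorem then covers every positive locally Lipschitz opacity on $(0,\infty)$, in particular all power laws. We do not treat opacities that degenerate on the range of the solution, nor the unbounded velocities and infinite time interval of \cite{EMY}.

\section{Formal computation of the flux}\label{sec3}

\noindent This section is motivation only. Take $w=0$, so that $\partial_t\li u+\dv\,\li{ah}=0$. The energy estimate bounds $h$ in $L^2_{t,x,v}$. To identify the flux $\li{ah}$, one would like to divide \eqref{K} by $\sigma(\li u)$, but $\li u$ has no derivatives. We divide by $\sigma(u)$ instead, for which the chain rule along characteristics is exact:
$$
\eps\partial_t\Phi(u)+a\cdot\nabla\Phi(u)=-\frac{\sigma(\li u)}{\sigma(u)}\,h=-h+O(\eps h^2).
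$$
We multiply by $a$, average, and use $\Phi(u)=\Phi(\li u)+O(\eps|h|)$. This gives
$$
\li{ah}=-K\nabla\Phi(\li u)+\eps\,\dv\,O(\li{|h|})+\eps^2\partial_tO(\li{|h|})+O(\eps\,\li{h^2}).
$$
The first term is the Rosseland flux. \medskip

\noindent The errors must be tested against $\nabla\varphi$, where $\varphi$ solves a dual problem and has only $\partial_t\varphi,\nabla^2\varphi\in L^2$. The two linear errors are of order $\eps$ once $\varphi$ is cut off at frequency $1/\eps$. The quadratic error is harder, because $h^2$ is only in $L^1$ and $\nabla\varphi$ is not bounded. It is of order $\eps$ if $h\nabla\varphi$ is bounded in $L^2$. For a bounded solution $\rho$ of a parabolic equation, the analogous bound on $|\nabla\rho|\,|\nabla\varphi|$ is a Caccioppoli inequality with weight $|\nabla\varphi|^2$. We shall prove a kinetic version of it. \medskip

\noindent The noise destroys the maximum principle. We compensate with a uniform bound in $L^q$ for $q\simeq\log(1/\eps)$, which is as good as a bound in $L^\infty$ against functions with frequencies at most $1/\eps$.

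\section{Convergence of $\fe$}\label{sec4}

\noindent Up to the end of Subsection \ref{sec:dual}, $w:\R_+\to C^2$ is an arbitrary continuous path with $w(0)=0$. We first work on an interval on which it is small:
\begin{equation}\label{small}
I=[0,\tau],\qquad\tau\le T',\qquad\sup_{t\in I}\|w(t)\|_{C^2}\le1 .
\end{equation}
No constant depends on $\tau$. The symbol $\iint$ denotes integration over $I\times\T^N$, and $\sigma^\eps:=\sigma(e^w\li u)$.

\subsection{Resolution of the kinetic and limiting problems}

\begin{proposition}\label{exist}
Let $u_0\ge0$ be bounded. Equation \eqref{K} has a unique weak solution $u\in L^2(0,T';L^2_{x,v})$ with $u(0)=u_0$. It is bounded and non-negative, and it belongs to $C([0,T'];L^2_{x,v})$.

For $m_0\in L^2(\T^N)$, equation \eqref{L} has a weak solution $m\in C([0,T'];L^2)\cap L^2(0,T';H^1)$ with $m(0)=m_0$. Under \eqref{small}, every such solution satisfies
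\begin{equation}\label{energym}
\sup_I\|m\|+\|\nabla m\|_I\le C\|m_0\|.
\end{equation}
\end{proposition}

\begin{proof}
Replace $\sigma^\eps$ by $\sigma(e^w\li g)$, with $g\in L^2(0,T';L^2_{x,v})$ given. Integration along the lines $x+ta(v)/\eps$ turns \eqref{K} into a linear Volterra equation with a non-negative kernel. This equation has a unique solution $u_g$, and comparison gives
$$
0\le u_g(t)\le\|u_0\|_\infty\exp\big(t\|a\cdot\nabla w\|_\infty/\eps\big).
$$
This bound and (H2) yield $\|u_g(t)-u_{g'}(t)\|\le C'\int_0^t\|g-g'\|\,\dd s$, with $C'$ depending on $\eps$, $w$ and $u_0$. Picard iteration gives existence and uniqueness.

In \eqref{L}, replace $1/\sigma(e^wm)$ by $A=1/\sigma(e^wg)$, with $g\in L^2((0,T')\times\T^N)$. The resulting linear parabolic problem has a unique solution, and
$$
\frac12\frac{\dd}{\dd t}\|m\|^2+\int AK\nabla m\cdot\nabla m=\int Am^2K\nabla w\cdot\nabla w .
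$$
This gives \eqref{energym}, as well as bounds in $L^2(0,T';H^1)\cap H^1(0,T';H^{-1})$ that do not depend on $g$. The map $g\mapsto m$ is therefore continuous on $L^2$ with relatively compact range, and Schauder's theorem provides a fixed point.
\end{proof}

\noindent Uniqueness for \eqref{L} will follow from Proposition \ref{pathwise}. The function $u$ is Lipschitz along almost every characteristic, which justifies all uses of the chain rule below.

\subsection{Uniform bounds}

\noindent The next lemma, proved in Appendix B, replaces the averaging lemma of \cite{DDV}. It uses only \eqref{hypa}.

\begin{lemma}\label{aver}
Let $U\in C(I;L^2_{x,v})$ and $S\in L^2(I;L^2_{x,v})$ satisfy $\eps\partial_tU+a\cdot\nabla U=S$. Then
$$
\int_I\|\li U\|_{1,\eps}^2\,\dd t\le C\Big(\sup_I\|U\|^2+\|S\|_I^2+\eps^{-2}\|U-\li U\|_I^2\Big).
$$
\end{lemma}

\noindent Let $q=q_\eps$ be the smallest power of $2$ such that $q\ge4+(N+2)\log(1/\eps)$.

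\begin{proposition}\label{moser}
Assume \eqref{small}. There is a constant $C_0\ge1$, independent of $\eps$, such that
\begin{equation}\label{Lq}
\sup_I\|u\|_q\le C_0\|u_0\|_q .
\end{equation}
With $M:=3C_0(1+\|u_0\|_q)$, we have
\begin{gather}
\|h\|_I^2+\int_I\|\li u\|_{1,\eps}^2\,\dd t\le CM^2,\qquad\|Xh\|_I\le CM^2,\label{diss}\\
\sup_I\|h\one_{X>M}\|^2\le2M^2\eps^N.\label{tail}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: Energy estimates.} Let $p\ge1$, $U:=u^p$ and $D_p:=\|X^{p-1}h\|^2$. By \eqref{K},
$$
\frac{\dd}{\dd t}\|U\|^2=-\frac{2p}\eps\int\sigma^\eps\,\li{u^{2p-1}h}\,\dd x-\frac{2p}\eps\int\li{au^{2p}}\cdot\nabla w\,\dd x .
$$
By \eqref{center} and \eqref{power}, the first term is at most $-2p\sigma_*D_p$ and the second is at most $Cp^2D_p^{1/2}\|X^p\|$. Jensen's inequality gives $\|X^p\|^2\le2\|U\|^2$, so
\begin{equation}\label{Lp}
\frac{\dd}{\dd t}\|U\|^2+p\sigma_*D_p\le Cp^3\|U\|^2 .
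\end{equation}
Put $E:=\|U(0)\|^2+p^3\|U\|_I^2$. Then $\sup_I\|U\|^2+\int_ID_p\le CE$. The function $U$ solves
$$
\eps\partial_tU+a\cdot\nabla U=-pU\,a\cdot\nabla w-p\,\sigma^\eps u^{p-1}h,
$$
and $\|U-\li U\|^2\le\eps^2p^2D_p$ by \eqref{center} and \eqref{power}. Lemma \ref{aver} therefore gives
\begin{equation}\label{Ureg}
\int_I\|\li U\|_{1,\eps}^2\,\dd t+\eps^{-2}\|U-\li U\|_I^2\le Cp^2E .
\end{equation}
Taking $p=1$ and $p=2$ and using Gronwall's lemma, we obtain \eqref{diss}.

\emph{Step 2: Iteration.} Let $1\le R\le1/\eps$. There are at most $CR^N$ modes with $\langle k\rangle\le R$, so
$$
\|\li U\|^2\le CR^N\|U\|_1^2+R^{-2}\|\li U\|_{1,\eps}^2 .
$$
Since $\|U\|^2=\|\li U\|^2+\|U-\li U\|^2$, it follows from \eqref{Ureg} that
$$
\|U\|_I^2\le CR^N\sup_I\|U\|_1^2+C_1R^{-2}p^2\big(\|U(0)\|^2+p^3\|U\|_I^2\big),
$$
with $C_1\ge1$. Suppose that $2C_1p^5\eps^2\le1$. We may then take $R^2=2C_1p^5$ and absorb the last term. This yields $E\le Cp^{3+3N}\big(\|U(0)\|^2+\sup_I\|U\|_1^2\big)$, and hence
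$$
\sup_I\|u\|_{2p}\le\big(Cp^{3+3N}\big)^{1/(2p)}\max\Big(\|u_0\|_{2p},\ \sup_I\|u\|_p\Big).
$$
There is a constant $\eps_0>0$ such that, for $\eps\le\eps_0$, this applies to $p=2,4,\dots,q/2$. The product of the prefactors over all powers of $2$ converges, and $\sup_I\|u\|_2\le C\|u_0\|_2$ by \eqref{Lp}. This proves \eqref{Lq} for $\eps\le\eps_0$. For $\eps>\eps_0$ the exponent $q$ is bounded, and \eqref{Lq} follows from \eqref{Lp} and Gronwall's lemma.

\emph{Step 3: Large values.} We have $\eps|h|\le X$ and $\|X\|_q^q\le2(M/3)^q$. Thus
$$
\eps^2\|h\one_{X>M}\|^2\le M^{2-q}\|X\|_q^q\le2M^23^{-q}\le2M^2\eps^{N+2},
$$
which is \eqref{tail}.
\end{proof}

\subsection{A Hardy inequality for the dissipation}

\noindent We call $\psi(t,x)$ \emph{admissible} if it is real valued, $\psi\in H^1(I;L^2(\T^N))$ and $\Pi\psi=\psi$. For $s=0,1$ we set
$$
\cN_s(\psi)^2:=\sup_I\|\psi\|_{H^s}^2+\int_I\big(\|\psi\|_{H^{s+1}}^2+\|\partial_t\psi\|_{H^{s-1}}^2\big)\,\dd t .
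$$

\begin{proposition}\label{hardy}
Under \eqref{small}, every admissible $\psi$ satisfies $\|h\psi\|_I\le CM\cN_0(\psi)$.
\end{proposition}

\begin{proof}
Write $\cN:=\cN_0(\psi)$ and $\cH:=M^{-1}\|h\psi\|_I$. The latter is finite because $u$ is bounded. Let $\eta(z):=e^{-z/M}$ and $\zeta(z):=z\eta'(z)$. On $\R_+$, these functions are bounded by $1$ and their derivatives by $1/M$. Also $\eta''\ge0$, and $\eta''\ge1/(3M^2)$ on $[0,M]$. The function $F:=\eta(u)$ solves
\begin{equation}\label{eqF}
\eps\partial_tF+a\cdot\nabla F=-\zeta(u)\,a\cdot\nabla w-\sigma^\eps\eta'(u)h .
\end{equation}

\emph{Step 1: Local entropy identity.} We multiply \eqref{eqF} by $\psi^2/\eps$ and integrate:
$$
\frac1\eps\iint\sigma^\eps\,\li{\eta'(u)h}\,\psi^2=-\Big[\int\li F\psi^2\Big]_0^\tau+\frac1\eps\iint\Big(2\psi\,\li{aF}\cdot\nabla\psi-\psi^2\,\li{a\zeta(u)}\cdot\nabla w\Big)+2\iint\li F\psi\,\partial_t\psi .
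$$
By \eqref{center}, the left-hand side is at least $\frac{\sigma_*}{3M^2}\|h\psi\one_{X\le M}\|_I^2$. By \eqref{tail} and \eqref{bern}, we have $\|h\psi\one_{X>M}\|_I^2\le CM^2\cN^2$. On the right-hand side, the boundary term is at most $\cN^2$. Moreover \eqref{center} gives
$$
|\li{aF}|+|\li{a\zeta(u)}|\le C\eps M^{-1}\li{|h|},
$$
so the middle term is at most $C\cH\cN$. Since $\Pi\partial_t\psi=\partial_t\psi$, the last term is at most $2\int_I\|\Pi(\li F\psi)\|_{H^1}\|\partial_t\psi\|_{H^{-1}}\dd t$. Altogether,
\begin{equation}\label{H1}
\cH^2\le C\cN^2+C\cH\cN+C\cN\Big(\int_I\|\li F\psi\|_{1,\eps}^2\,\dd t\Big)^{1/2}.
\end{equation}

\emph{Step 2: The last term.} We apply Lemma \ref{aver} to the product $U:=F\psi$. Its source is
$$
S=-\psi\big(\zeta(u)\,a\cdot\nabla w+\sigma^\eps\eta'(u)h\big)+F\,(\eps\partial_t\psi+a\cdot\nabla\psi).
$$
By \eqref{bern}, $\eps\|\partial_t\psi\|\le\|\partial_t\psi\|_{H^{-1}}$, so $\|S\|_I\le C(\cH+\cN)$. We also have $\sup_I\|U\|\le\cN$, and $\eps^{-1}\|U-\li U\|_I\le\cH$ by \eqref{center}. Hence the square root in \eqref{H1} is at most $C(\cH+\cN)$. Thus $\cH^2\le C\cN^2+C\cH\cN$, which gives $\cH\le C\cN$.
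\end{proof}

\subsection{Equation satisfied by the density}

\noindent We introduce
$$
\Gamma(y,z):=e^{-y}\Phi(e^yz),\qquad\cA_w\varphi:=e^w\Delta_K(e^{-w}\varphi),\qquad\delta:=\eps+\omega_\eps .
$$
The partial derivatives of $\Gamma$ are $\Gamma_z=1/\sigma(e^yz)$ and $\Gamma_y=z\Gamma_z-\Gamma$. For $|y|\le1$ and $z,z'\ge0$, (H1) and (H2) give
\begin{equation}\label{Gam}
|\Gamma(y,z)|+|\Gamma_y(y,z)|\le Cz,\qquad|\Gamma_y(y,z)-\Gamma_y(y,z')|\le C(1+z')|z-z'| .
\end{equation}
For a function $z(t,x)$ and an admissible $\varphi$, define the residual
$$
\mathcal R(z;\varphi):=\Big[\int z\varphi\Big]_0^\tau-\iint\big(z\,\partial_t\varphi+\Gamma(w,z)\cA_w\varphi\big).
$$
A weak solution of \eqref{L} satisfies $\mathcal R(m;\varphi)=0$.

\begin{proposition}\label{consist}
Under \eqref{small}, every admissible $\varphi$ satisfies $|\mathcal R(\li u;\varphi)|\le CM^2\delta\,\cN_1(\varphi)$.
\end{proposition}

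\begin{proof}
\emph{Step 1: Renormalization.} Let $\wt w(t):=\eps^{-2}\int_t^{t+\eps^2}w(\min(s,\tau))\,\dd s$. On $I$,
$$
\|\wt w\|_{C^2}\le1,\qquad\|\wt w-w\|_{C^2}\le\xi,\qquad\eps^2\|\partial_t\wt w\|_{C^2}\le\xi .
$$
Put $Z:=\Gamma(\wt w,u)$. In the next display, $\Gamma_y$ and $\Gamma_z$ are evaluated at $(\wt w,u)$. The chain rule and \eqref{K} give
\begin{equation}\label{flux}
\begin{gathered}
h=-\eps\partial_tZ-a\cdot\nabla Z-Z\,a\cdot\nabla\wt w+\mathcal E,\\
\mathcal E:=(1-\sigma^\eps\Gamma_z)h+u\Gamma_z\,a\cdot\nabla(\wt w-w)+\eps\Gamma_y\,\partial_t\wt w .
\end{gathered}
\end{equation}
We have $|1-\sigma^\eps\Gamma_z|\le C|e^{\wt w}u-e^w\li u|\le C(\eps|h|+\xi\li u)$. By \eqref{center} and \eqref{Gam}, we also have $|\li{a\Gamma_y}|\le C\eps(1+\li u)\li{|h|}$. Therefore
\begin{equation}\label{boundE}
|\li{a\mathcal E}|\le C\eps\,\li{h^2}+C\xi Y,\qquad Y:=\li u+(1+\li u)\li{|h|},
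\end{equation}
and $\|Y\|_I\le CM^2$ by Proposition \ref{moser}.

\emph{Step 2: Weak formulation.} The average of \eqref{K} is $\partial_t\li u+\dv\,\li{ah}+\li{ah}\cdot\nabla w=0$. With $\Psi:=\nabla\varphi-\varphi\nabla\wt w$, this gives
$$
\Big[\int\li u\varphi\Big]_0^\tau-\iint\li u\,\partial_t\varphi=\iint\li{ah}\cdot\Psi+J_1,\qquad J_1:=\iint\varphi\,\li{ah}\cdot\nabla(\wt w-w).
$$
We test \eqref{flux} against $a\cdot\Psi$ and obtain $\mathcal R(\li u;\varphi)=J_1+\dots+J_5$, where
\begin{gather*}
J_2:=-\eps\Big[\int\li{aZ}\cdot\Psi\Big]_0^\tau,\qquad J_3:=\eps\iint\li{aZ}\cdot\partial_t\Psi,\qquad J_4:=\iint\li{a\mathcal E}\cdot\Psi,\\
J_5:=\iint\Big(\li{Z\,e^{\wt w}(a\cdot\nabla)^2(e^{-\wt w}\varphi)}-\Gamma(w,\li u)\cA_w\varphi\Big).
\end{gather*}

\emph{Step 3: Estimates.} Write $\cN:=\cN_1(\varphi)$, so that $\sup_I\|\Psi\|\le C\cN$. We have
$$
|J_1|\le C\omega_\eps\|h\|_I\,\cN,\qquad|J_2|\le C\eps\sup_I\|u\|\,\cN .
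$$
By \eqref{center}, $|\li{aZ}|\le C\eps\li{|h|}$. By \eqref{bern}, $\eps^2\|\partial_t\Psi\|\le C\eps\|\partial_t\varphi\|+C\xi\|\varphi\|$. Hence $|J_3|\le C\delta\|h\|_I\,\cN$.

For $J_4$, we apply Proposition \ref{hardy} to the admissible functions $\varphi$ and $\partial_{x_i}\varphi$. This gives $\|h\Psi\|_I\le CM\cN$. Then \eqref{boundE} yields
$$
|J_4|\le C\eps\|h\|_I\|h\Psi\|_I+C\omega_\eps\|Y\|_I\sup_I\|\Psi\|\le CM^2\delta\,\cN .
$$

In $J_5$, replacing $Z$ by $\Gamma(\wt w,\li u)$ costs at most $C\eps\|h\|_I\cN$. The first integrand then becomes $\Gamma(\wt w,\li u)\cA_{\wt w}\varphi$. By \eqref{Gam}, replacing $\wt w$ by $w$ in it costs at most
$$
C\int_I\xi\,\|\li u\|\,\|\varphi\|_{H^2}\,\dd t\le CM\omega_\eps\cN .
$$
Adding these bounds and using \eqref{diss} completes the proof.
\end{proof}

\subsection{Estimate of the error by duality}\label{sec:dual}

\begin{lemma}\label{local}
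Assume \eqref{small}, let $m$ be a weak solution of \eqref{L}, and set $g:=\li u-m$. Then
$$
\sup_I\|g\|_{H^{-1}}+\|u-m\|_I\le C\|g(0)\|_{H^{-1}}+C\delta\big(M^2+\|m_0\|\big).
$$
\end{lemma}

\begin{proof}
We have $\Gamma(w,\li u)-\Gamma(w,m)=Ag$, with $A:=\int_0^1\Gamma_z(w,m+sg)\,\dd s\in[1/\sigma^*,1/\sigma_*]$. Let $\varphi$ solve the backward linear differential equation
$$
\partial_t\varphi+\Pi(A\,\cA_w\varphi)=-\Pi g,\qquad\varphi(\tau)=(1-\Delta)^{-1}\Pi g(\tau),
$$
in the finite-dimensional range of $\Pi$. Then $\varphi$ is admissible. We multiply by $(1-\Delta_K)\varphi$ and use $|\cA_w\varphi-\Delta_K\varphi|\le C(|\varphi|+|\nabla\varphi|)$. This gives
$$
-\frac{\dd}{\dd t}\big(\|\varphi\|^2+\|K^{1/2}\nabla\varphi\|^2\big)+\frac1{\sigma^*}\|\Delta_K\varphi\|^2\le C\|\varphi\|_{H^1}^2+C\|\Pi g\|^2 .
$$
By Gronwall's lemma, and by the equation for $\partial_t\varphi$, we get
$$
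\cN_1(\varphi)\le CE,\qquad E^2:=\|\Pi g(\tau)\|_{H^{-1}}^2+\|\Pi g\|_I^2 .
$$
Since $\mathcal R(m;\varphi)=0$, we have
$$
\mathcal R(\li u;\varphi)=\Big[\int g\varphi\Big]_0^\tau-\iint g\,(\partial_t\varphi+A\,\cA_w\varphi).
$$
By the choice of $\varphi$, this reads
$$
E^2=\int g(0)\varphi(0)+\iint A\,\cA_w\varphi\,(1-\Pi)g+\mathcal R(\li u;\varphi).
$$
By \eqref{diss} and \eqref{energym}, $\|(1-\Pi)g\|_I\le C\eps(M+\|m_0\|)$. Proposition \ref{consist} now gives
$$
E\le C\|g(0)\|_{H^{-1}}+C\delta(M^2+\|m_0\|).
$$
The three remaining contributions are $\|(1-\Pi)g\|_I$, which we have just bounded, $\|(1-\Pi)g(\tau)\|_{H^{-1}}\le\eps\|g(\tau)\|$, and $\|u-\li u\|_I=\eps\|h\|_I$. Each is at most $C\eps(M+\|m_0\|)$. Finally, the same argument applies with $\tau$ replaced by any $t\in(0,\tau]$.
\end{proof}

\noindent We can now drop \eqref{small}. The next statement involves no probability.

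\begin{proposition}\label{pathwise}
Let $w:\R_+\to C^2$ be continuous with $w(0)=0$, and let $0\le\fin\le B$. Then the weak solution of \eqref{L} is unique, and
\begin{equation}\label{global}
\|\fe-\rho\|_{[0,T']}+\sup_{[0,T']}\|\li{\fe}-\rho\|_{H^{-1}}\le C^n(1+B)^2(\eps+\omega_\eps).
\end{equation}
Moreover, on $[0,T']$, we have $0\le\rho\le C^nB$, $\|\fe(t)\|\le C^nB$ and $\|\nabla m\|_{[0,T']}\le C^nB$.
\end{proposition}

\begin{proof}
Let $m$ be any weak solution, and let $I_i:=[\tau_i,\min(\tau_{i+1},T')]$ for $0\le i<n$. On $I_i$, the functions $e^{w(\tau_i)}u$ and $e^{w(\tau_i)}m$ solve \eqref{K} and \eqref{L} for the path $w-w(\tau_i)$, with initial data $\fe(\tau_i)$ and $\rho(\tau_i)$. After a shift of time, this path satisfies \eqref{small}. Multiplication by $e^{\pm(w-w(\tau_i))}$ has norm at most $C$ on $L^q$, $H^1$ and $H^{-1}$. By induction on $i$, \eqref{Lq} and \eqref{energym} give
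\begin{equation}\label{globq}
\sup_{[0,T']}\big(\|\fe\|_{q_\eps}+\|\rho\|\big)+\|\nabla m\|_{[0,T']}\le C^nB .
\end{equation}
Lemma \ref{local} then yields
$$
\sup_{I_i}\|\li{\fe}-\rho\|_{H^{-1}}+\|\fe-\rho\|_{I_i}\le C\|(\li{\fe}-\rho)(\tau_i)\|_{H^{-1}}+C^n(1+B)^2\delta .
$$
As $\li{\fe}(0)=\rho(0)$, a second induction proves \eqref{global}.

By continuity of $w$, $\omega_\eps\to0$ as $\eps\to0$. Hence $\rho=\lim\fe$, which shows that $\rho$ is unique and non-negative. Since $q_\eps\to\infty$, \eqref{globq} and Fatou's lemma give $\|\rho(t)\|_p\le C^nB$ for every finite $p$, and so also for $p=\infty$.
\end{proof}

\noindent From now on $w$ is the Wiener process. The solutions $u$ and $m$ are adapted, as limits of Picard iterates and of $\li u$ respectively. We denote by $\Lambda$ any quantity of the form $(\Theta+B)^C$, where $C$ may change from line to line. By Lemma \ref{noise}, it has moments of all orders. We have $C^n\le\Lambda$, $e^{\|w\|_{C^2}}\le\Lambda$ and $\omega_\eps\le\Lambda\eps$. Thus \eqref{global} proves part (i) of Theorem \ref{main}.

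\subsection{Regularity for the limiting equation}

\noindent We use two classical interior estimates. Let $\mathcal Q_R=(t-R^2,t]\times B_R(x)$ with $R\le1$, and let $[\,\cdot\,]_{\alpha,R}$ be the H\"older seminorm on $\mathcal Q_R$ for the distance $|x-x'|+|t-t'|^{1/2}$. Let $z$ be a bounded weak solution in $\mathcal Q_R$ of
\begin{equation}\label{linpar}
\partial_tz=\dv(AK\nabla z+F)+F_0,\qquad1/\sigma^*\le A\le1/\sigma_*,
\end{equation}
and put $\mathcal M:=\|z\|_\infty+\|F\|_\infty+\|F_0\|_\infty$. There is $\alpha\in(0,\frac12]$, depending only on $N,K,\sigma_*,\sigma^*$, with the following properties.
\begin{enumerate}
\item[(R1)] (De Giorgi--Nash, \cite[Chap.~III, \S10]{LSU}.) $R^\alpha[z]_{\alpha,R/2}\le C\mathcal M$.
\item[(R2)] (Schauder, \cite[Theorem 4.8]{Lie}.) If $R^\alpha[A]_{\alpha,R}\le1$, then
$R\|\nabla z\|_{L^\infty(\mathcal Q_{R/2})}\le C(\mathcal M+R^\alpha[F]_{\alpha,R})$.
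\end{enumerate}

\begin{proposition}\label{regul}
\emph{(a)} For $t\in(0,T']$ we have $\|\nabla m(t)\|_\infty\le\Lambda t^{-1/2}$. If $\|\rin\|_{W^{2,\infty}}\le B$, then $\|\nabla m(t)\|_\infty\le\Lambda$ on $[0,T']$.

\emph{(b)} Let $J\subset[0,T']$ be a closed interval on which $\|\nabla m\|_\infty\le P$, with $P\ge1$. Then $|b|\le\Lambda P$ on $J$, and
$$
\|\nabla^2m\|_J+\|\nabla b\|_J+\|\partial_tm\|_J\le\Lambda P .
$$
\end{proposition}

\begin{proof}
(a) Write $\Gamma=\Gamma(w,m)$, so that $b=\nabla\Gamma+\Gamma\nabla w$. Then $m$ solves \eqref{linpar} with
$$
A=\sigma(e^wm)^{-1},\qquad F=(Am+\Gamma)K\nabla w,\qquad F_0=\Gamma\,(K\nabla w\cdot\nabla w-\Delta_Kw).
$$
By Proposition \ref{pathwise}, $\mathcal M\le\Lambda$. Take $R=\frac12\min(\sqrt t,1)$. By (R1), $[m]_{\alpha,R/2}\le\Lambda R^{-\alpha}$. The definition of $\Theta$ bounds the H\"older seminorms of $w$ and $\nabla w$ by $\Lambda$. Hence
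$$
[A]_{\alpha,R/2}+[F]_{\alpha,R/2}\le\Lambda_1R^{-\alpha},
$$
for some $\Lambda_1\ge1$ of the form $\Lambda$. We apply (R2) with the radius $R'=\frac12R\Lambda_1^{-1/\alpha}$ and obtain $|\nabla m|\le\Lambda/R$ on $\mathcal Q_{R'/2}$. This proves the first bound.

If $\|\rin\|_{W^{2,\infty}}\le B$, set $w=0$, $m=\rin$ and $F_0=-\Delta_K\Phi(\rin)$ for $t<0$. Then $\mathcal M\le\Lambda$ and \eqref{linpar} holds across $t=0$. The same argument applies with $R=\frac12$.

(b) On $J$ we have $|b|+|\nabla A|\le\Lambda P$. Let $D$ be a difference quotient in $x$. Since $b=A(\nabla m+m\nabla w)$, we can write $Db=A'\nabla Dm+H$, where $A'$ is a translate of $A$ and $\|H\|\le\Lambda P\|m\|_{H^1}$. Testing \eqref{L} against $D^*Dm$ gives
$$
\frac{\dd}{\dd t}\|Dm\|^2+c\|\nabla Dm\|^2\le\Lambda P^2\|m\|_{H^1}^2 .
$$
At the left end of $J$ we have $\|Dm\|\le P$, and $\int_J\|m\|_{H^1}^2\le\Lambda$ by Proposition \ref{pathwise}. This bounds $\nabla^2m$. The formula for $b$ then bounds $\nabla b$, and \eqref{L} bounds $\partial_tm$.
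\end{proof}

\subsection{Estimate of the remainder at fixed time}

\noindent A direct energy estimate would produce an exponential of $\int\|\nabla m\|_\infty^2\dd t$. This integral may diverge at $t=0$, and we have no control of its exponential moments. We avoid Gronwall's lemma by using part (i), which already controls the time integral of the error.

\begin{lemma}\label{fixed}
Let $I=[t_0,t_1]\subset[0,T]$, and suppose that $\|\nabla m\|_\infty\le P$ on $[t_0,t_1+\eps^2]$, with $P\ge1$. Then
$$
\|(u-m)(t_1)\|\le\|(u-m)(t_0)\|+\Lambda\eps P(1+\eps P).
$$
\end{lemma}

\begin{proof}
Write $\wt z(t):=\eps^{-2}\int_t^{t+\eps^2}z(s)\,\dd s$, and define
$$
r:=u-\wt m+\eps\,a\cdot\wt b,\qquad\ell:=h+a\cdot\wt b=\frac{r-\li r}\eps .
$$
By Proposition \ref{regul}(b) and part (i) of the theorem,
\begin{equation}\label{rclose}
\sup_I\|r-(u-m)\|\le\Lambda\eps P,\qquad\|r\|_I\le\Lambda\eps P .
\end{equation}

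\emph{Step 1: Equation for $r$.} From \eqref{K} and \eqref{L},
\begin{equation}\label{eqr}
\eps\partial_tr+a\cdot\nabla r+r\,a\cdot\nabla w=-\sigma^\eps\ell+S_1+\eps S_0,
\end{equation}
where
\begin{align*}
S_0&:=K\wt b\cdot\nabla w-\wt{Kb\cdot\nabla w},\\
S_1&:=a\cdot\big(S_2+\eps^2\partial_t\wt b\big)+\eps(a\otimes a-K):\big(\nabla\wt b+\wt b\otimes\nabla w\big),\\
S_2&:=\sigma^\eps\wt b-\nabla\wt m-\wt m\nabla w .
\end{align*}
Note that $S_0$ does not depend on $v$ and that $\li{S_1}=0$.

\emph{Step 2: The source terms.} We have $|S_0|\le\Lambda P\xi$. For $0\le\theta\le\eps^2$, put $z^\theta(t):=z(t+\theta)-z(t)$. Proposition \ref{regul}(b) gives
$$
\|m^\theta\|_I\le\Lambda\eps^2P,\qquad\|\nabla m^\theta\|_I^2\le\|m^\theta\|_I\|\Delta m^\theta\|_I\le\Lambda\eps^2P^2 .
$$
By (H2) and the boundedness of $m$,
$$
|\rho^\theta|\le\Lambda(|m^\theta|+\xi),\qquad|b^\theta|\le\Lambda\big(|\nabla m^\theta|+P|m^\theta|+P\xi\big).
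$$
The second inequality with $\theta=\eps^2$ bounds $\eps^2\partial_t\wt b=b(\cdot+\eps^2)-b$. The definition of $b$ gives
$$
S_2(t)=\eps^{-2}\int_t^{t+\eps^2}\Big[\big(\sigma(\li{\fe}(t))-\sigma(\rho(s))\big)b(s)+m(s)\nabla\big(w(s)-w(t)\big)\Big]\dd s .
$$
The integrand is at most $\Lambda P\big(|\li{\fe}(t)-\rho(t)|+|\rho^{s-t}(t)|+\xi(t)\big)$. We use part (i), the bound $\omega_\eps\le\Lambda\eps$ and the bound $\|\nabla\wt b\|_I\le\Lambda P$ to conclude that
\begin{equation}\label{sources}
\|S_0\|_I+\|S_1\|_I\le\Lambda\eps P(1+\eps P).
\end{equation}

\emph{Step 3: Energy estimate.} We multiply \eqref{eqr} by $r/\eps$. Since $\li\ell=\li{S_1}=0$ and $\li{ar^2}=\eps\,\li{a\ell(r+\li r)}$, we get
$$
\frac12\frac{\dd}{\dd t}\|r\|^2+\sigma_*\|\ell\|^2\le\Lambda\|\ell\|\,\|r\|+\|\ell\|\,\|S_1\|+\|r\|\,\|S_0\| .
$$
Hence $\|r(t_1)\|^2\le\|r(t_0)\|^2+\Lambda\|r\|_I^2+C\|S_1\|_I^2+\|S_0\|_I^2$. The lemma follows from \eqref{rclose} and \eqref{sources}.
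\end{proof}

\noindent\emph{Proof of parts} (ii) \emph{and} (iii). Recall that $\fe-\rho=e^w(u-m)$. Part (iii) is Lemma \ref{fixed} with $t_0=0$ and $P=\Lambda$, which Proposition \ref{regul}(a) allows.

For $t\le\eps^2$, part (ii) follows from the bound $\|\fe(t)\|+\|\rho(t)\|\le\Lambda$. Let $t>\eps^2$. By part (i), there is $t_0\in[t/2,t]$ such that $\|(u-m)(t_0)\|\le\Lambda\eps/\sqrt t$. We apply Lemma \ref{fixed} on $[t_0,t]$ with $P=\Lambda/\sqrt t$. Since $\eps P\le\Lambda$, this proves (ii). \qed

\subsection{Optimality}

\noindent It remains to prove \eqref{lower}. The function $\fe-\li{\fe}=\eps e^wh$ is orthogonal to all functions independent of $v$, so
$$
\|e^wh\|_I\le\eps^{-1}\|\fe-\rho\|_I\le\Lambda .
$$
By \eqref{K} and the convergence $u\to m$ in $L^2$, the bounded family $\sigma^\eps h$ converges weakly in $L^2$ to $-a\cdot(\nabla m+m\nabla w)$. Also $1/\sigma^\eps\to1/\sigma(\rho)$ boundedly and in measure. Therefore $e^wh$ converges weakly to $-e^wa\cdot b=-a\cdot\nabla\Phi(\rho)$, and \eqref{lower} follows from the weak lower semicontinuity of the norm. This completes the proof of Theorem \ref{main}. \qed \medskip

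\noindent The factor $t^{-1/2}$ in (ii) cannot be replaced by $t^{-\beta}$ with $\beta<1/2$. Take $Q=0$, $\sigma\equiv1$ and $\fin=1+\cos(2\pi jx_1)$, where $j$ is a large integer. Put $\lambda:=4\pi^2j^2K_{11}$ and $I:=[1/\lambda,2/\lambda]$. The square of the right-hand side of \eqref{lower} equals $(e^{-2}-e^{-4})/4$ for every $j$, whereas $\int_It^{-2\beta}\dd t\to0$ as $j\to\infty$.

\section*{Appendix A}

\noindent\textbf{Proof of Lemma \ref{noise}.} By Fernique's theorem, $Y:=\sup_{[0,1]}\|w\|_{C^2}$ has moments of all orders. Brownian scaling and Kolmogorov's criterion then handle the last term of $\Theta$.

If $Q=0$, then $n=1$. Otherwise, by the strong Markov property, the variables $\tau_{i+1}-\tau_i$ are independent, identically distributed and positive. For $\lambda>0$,
$$
\PP(n>k)=\PP(\tau_k<T')\le e^{\lambda T'}\big(\E e^{-\lambda\tau_1}\big)^k .
$$
Since $\E e^{-\lambda\tau_1}\to0$ as $\lambda\to\infty$, we get $\E\,2^{pn}<\infty$ for every $p$.

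As $\omega_\eps$ is non-decreasing in $\eps$, it is enough to bound $\omega_\eps/\eps$ for $\eps=2^{-j}$, $j\ge0$. The variables
$$
Y_i:=\eps^{-1}\sup_{0\le s\le\eps^2}\|w(i\eps^2+s)-w(i\eps^2)\|_{C^2}
$$
are independent copies of $Y$, and $\xi\le2\eps(Y_i+Y_{i+1})$ on $[i\eps^2,(i+1)\eps^2]$. Hence
$$
\frac{\omega_\eps^2}{\eps^2}\le16\eps^2\sum_{0\le i\le T'\eps^{-2}+1}Y_i^2\le C\,\E Y^2+16\,\Xi_j,\qquad\Xi_j:=\eps^2\Big|\sum_{0\le i\le T'\eps^{-2}+1}(Y_i^2-\E Y^2)\Big| .
$$
By the Marcinkiewicz--Zygmund inequality, $\|\Xi_j\|_{L^p(\Omega)}=O(2^{-j})$ for each $p\ge2$. Thus $\sup_j\Xi_j\le\sum_j\Xi_j$ belongs to every $L^p(\Omega)$. \qed

\section*{Appendix B}

\noindent\textbf{Proof of Lemma \ref{aver}.} The mode $k=0$ contributes at most $T'\sup_I\|U\|^2$. Fix $k\neq0$, and write $|\cdot|_v$ for the norm of $L^2(V)$. Decompose the Fourier coefficient as $\hat U_k=z+\eps H$, with $z(t)\in\mathbb C$ and $\li H=0$, and put $y:=\li{(a\cdot k)H}$. We average the equation $\eps\partial_t\hat U_k+i(a\cdot k)\hat U_k=\hat S_k$ against $1$ and against $a\cdot k$:
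$$
\eps z'+i\eps y=\li{\hat S_k},\qquad\eps^2y'+i(Kk\cdot k)z+i\eps\,\li{(a\cdot k)^2H}=\li{(a\cdot k)\hat S_k}.
$$
Multiply the second equation by $-iz^*$, where $z^*$ is the complex conjugate of $z$, and integrate over $I$. Integrate the term $\eps^2y'z^*$ by parts and eliminate $z'$ with the first equation. Since $|y|\le C|k||H|_v$ and $\eps|H|_v\,|z|\le|\hat U_k|_v^2$, we obtain
\begin{align*}
c|k|^2\int_I|z|^2\le{}&\ \eps|k|\big(|\hat U_k(0)|_v^2+|\hat U_k(\tau)|_v^2\big)\\
&+\int_I\big(|k||z|+\eps|k||H|_v\big)\big(|\hat S_k|_v+\eps|k||H|_v\big).
\end{align*}
Young's inequality gives
$$
\frac{|k|^2}{(1+\eps|k|)^2}\int_I|z|^2\le C\Big(|\hat U_k(0)|_v^2+|\hat U_k(\tau)|_v^2+\int_I\big(|\hat S_k|_v^2+|H|_v^2\big)\Big).
$$
For $k\neq0$ we have $\min(\langle k\rangle,\eps^{-1})\le C|k|/(1+\eps|k|)$. Summing over $k$ proves the lemma. \qed

\end{document}
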